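# Constraining Dark Photons with the Young White Dwarfs of 47 Tucanae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stellar limits on dark photons weaken sharply above about 13 keV, because red giants reach the resonant density too late for their evolution to respond. White dwarfs contain that density throughout their lives. We derive an upper bound on the luminosity of a white dwarf that loses energy through a resonant shell, allowing for the shell's self-cooling and for the finite rate of heat conduction. Comparison with star counts in 47 Tucanae gives $\chi<4.9\times10^{-15}$ for the kinetic mixing at a mass of 15.8 keV, and $\chi<1.7\times10^{-14}$ at 20 keV. These limits are stronger than those from red-giant simulations by factors of at least about seven and two.

## I. Introduction

A hidden $U(1)$ gauge boson $V_\mu$ of mass $m$ can communicate with ordinary matter through kinetic mixing [1],

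$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac14V_{\mu\nu}V^{\mu\nu}+\tfrac12m^2V_\mu V^\mu-\tfrac{\chi}{2}F_{\mu\nu}V^{\mu\nu}. \tag{1}
$$

Stars emit such dark photons resonantly wherever the plasma frequency equals $m$ [2–4]. The resulting bounds hold whether or not dark photons are the dark matter.

At keV masses the reference limits are those of Dolan, Hiskens and Volkas [5], who included dark photon emission in simulations of globular cluster stars (see Ref. [6] for a recent review). Vogl and Xu [7] have since used red dwarfs, whose resonances lie at much lower masses than concern us here.

Ref. [5] found that the static red-giant limit of Ref. [8] fails above 12.6 keV. Its simulations allow $\chi=2.51\times10^{-15}$ at 15.6 keV. It then relaxes its limit by factors of 14.1 at 15.8 keV and 12.9 at 20 keV to account for electron degeneracy. As that limit weakens with mass in this range, it lies above $3.5\times10^{-14}$ and $3.2\times10^{-14}$ at these two masses.

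*This paper recovers resonant sensitivity in that window using white dwarfs.* These stars have been used to constrain non-resonant emission of lighter dark photons [9] and plasmon decay into dark sectors [10]. Those in 47 Tucanae have been used to test neutrino and axion emission [11–13]. We know of no earlier limit from their resonant transverse emission.

A static estimate would be unreliable, since the resonant shell cools itself and is resupplied by conduction only over 10–20 Myr. We therefore bound the solution of the time-dependent heat equation. The bound is proved within the stellar model stated below. Its evaluation uses an analytic representation of published cooling tracks, and no simulation was run.

Section II gives the emission rate. Section III derives the constraint and discusses its uncertainties, and Sec. IV concludes. The appendices contain the stellar model and the proof.

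## II. Dark photon production in white dwarfs

### A. Energy-loss rates

The transverse emissivity is [2–4]

$$
Q=\frac{\chi^2m^4}{\pi^2}\int_m^\infty\frac{d\omega\,\omega^2\sqrt{\omega^2-m^2}}{e^{\omega/T}-1}\,\frac{\Gamma}{(m^2-\Pi_T)^2+\omega^2\Gamma^2}, \tag{2}
$$

where $\Gamma$ is the photon damping rate. Write $x=p_F/m_e$ and $\gamma=\sqrt{1+x^2}$. In a degenerate plasma [14],

$$
\Pi_T=\omega_{\rm pl}^2\left[1+\frac{v_F^2}{5}\Big(1-\frac{m^2}{\omega^2}\Big)+\dots\right],\qquad \omega_{\rm pl}^2=(28.44\ {\rm keV})^2\,\frac{x^3}{\gamma}. \tag{3}
$$

The bracket differs from unity by 2–3% for thermal quanta, and we set it to one. We also omit longitudinal and off-resonant emission, both of which add cooling.

### B. Resonant emission

The electron collision rate is about 0.1 keV, so $\omega\Gamma/m^2<0.01$. The last factor in Eq. (2) therefore becomes $(\pi/\omega)\,\delta(m^2-\omega_{\rm pl}^2)$, and the Gaunt factors drop out. Integrating over the star and bounding the Bose factor below by $e^{-\omega/T}$ gives

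$$
L_{\rm DP}=4\chi^2r_s^2H_s\,m^4\,T_sK_2(m/T_s). \tag{4}
$$

Here $r_s$ is the radius at which $\omega_{\rm pl}=m$, while $T_s$ and $H_s=|d\ln\omega_{\rm pl}^2/dr|^{-1}$ are evaluated there. The dark photons escape freely.

We use the $0.536\,M_\odot$ model of App. A, which lies within the mass range found for the cluster [13]. Its dimensionless radius is $\xi$ and its enclosed mass is $\mu(\xi)$. Energies are in keV, times in Myr and luminosities in units of $11.46\,L_\odot$. With $\chi_{14}=10^{14}\chi$,

$$
L_{\rm DP}=1.694\times10^{-4}\,\chi_{14}^2\,v\,m^4\,T_sK_2(m/T_s),\qquad v=\frac{\xi^4}{\mu\,(3\gamma/x^2-1/\gamma)}\bigg|_{\xi_s}. \tag{5}
$$

The logarithmic slope $d\ln L_{\rm DP}/d\ln T_s=3+zK_1(z)/K_2(z)$, with $z=m/T_s$, is positive and increases as $T_s$ falls.

## III. The white dwarf cooling age

### A. Observed value

If white dwarfs form at a steady rate $\dot N$, the number brighter than a given luminosity is $\dot N$ times the age at which they fade to it [15]. We use the threshold $M_{\rm bol}=8.5$, or $L_*=0.031\,L_\odot$.

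Summing the completeness-corrected bins in Table 1 of Ref. [11] up to this threshold gives $658\pm41$ stars in the inner field and $371\pm22$ in the outer field. The errors are the tabulated lower errors added in quadrature.

The birth rates in the two fields are $8.2\pm0.3$ and $2.61\pm0.07\ {\rm Myr}^{-1}$ [12]. They are measured from giants whose cores are too dilute to be resonant at our masses. Combining the fields gives

$$
t_{\rm obs}=95\pm5\ {\rm Myr}. \tag{6}
$$

We make no upward correction for the central $30''$, which Ref. [11] excludes.

We reject any model that fades to $L_*$ within **80 Myr**. Such a model underpredicts the count by $3\sigma$. If the errors are fully correlated within each field, the deficit is $1.8\sigma$, which still exceeds the one-sided 95% threshold.

### B. Standard evolution

Table 2 of Ref. [16] lists cooling ages for a $0.538\,M_\odot$ star with metallicity $Z=0.001$, including residual hydrogen burning. At $\log L/L_\odot=-1,-2,-3$ they are 0.03, 0.26 and 1.20 Gyr.

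Interpolating logarithmically to $L_*$ gives 89 Myr (linear) or 96 Myr (quadratic), in agreement with Eq. (6). The tabulated ages fall with increasing metallicity, and 47 Tucanae has $Z\simeq0.003$. We therefore take a standard star to be fainter than $L_*$ by the age $\sigma_*=100$ Myr.

The thermal evolution of the core, $\xi\le\xi_b=2.1$, obeys

$$
c\,\partial_tT=-\frac{\partial l}{\partial\mu}-\epsilon_\nu(\xi,T)-L_{\rm DP}(T)\,\delta(\mu-\mu_s),\qquad l=-\frac{\partial_\xi T^2}{2\tau_0w}. \tag{7}
$$

The specific heat $c$, the resistivity $w$ and the constant $\tau_0=200$ keV Myr are given in App. A. The neutrino loss rate $\epsilon_\nu$ may be any increasing function of $T$.

The envelope is represented by an effective mass $\mu_e$ at $\xi_b$, with

$$
\mu_e\,c\,\dot T_b=l(\xi_b)-\mathcal F(T_b). \tag{8}
$$

Here $\mathcal F$ is the surface luminosity less the nuclear contribution. The surface luminosity increases with $T_b$, and we adopt Mestel's law $\mathcal F\propto T_b^{7/2}$ [17]. It is convenient to define

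$$
\hat\mu=\mu_b+\mu_e=0.79,\qquad \varrho(\xi)=\int_\xi^{\xi_b}w\,d\xi',\qquad I(\xi)=\int_0^\xi w\mu\,d\xi'. \tag{9}
$$

Let $T_0(\xi,\sigma)$ be the solution with $\chi=0$ at age $\sigma$. It is cooling at every depth.

To calibrate $T_0$ we remove the burning delays listed in Ref. [16]. The first two ages become 0.02 and 0.15 Gyr, so that $\mathcal F\simeq0.016\,L_\odot\,(\sigma/\sigma_*)^{-1.14}$.

The relation $L/M=3.3\times10^{-3}\,(T_c/10^7\,{\rm K})^{7/2}\ {\rm erg\,g^{-1}s^{-1}}$ [18] then gives $T_c=1.95\,(\sigma/\sigma_*)^{-0.33}$ keV. The fit used in Ref. [19] gives a hotter core, 2.3 keV at $\sigma_*$. We adopt a value near the cooler one, with $l\propto\mu$ fixing the radial profile:

$$
T_0=W(\xi)\,(\sigma/\sigma_*)^{-1/3},\qquad W^2=4.0-0.751\,I(\xi). \tag{10}
$$

Two consequences, derived in App. A, hold up to $\sigma=118$ Myr. The heat released per unit mass satisfies

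$$
c\,|\partial_\sigma T_0|\le q(\sigma)\equiv1.9\times10^{-3}\,(\sigma/\sigma_*)^{-3/2}. \tag{11}
$$

For $T'\ge T=T_0(\xi_b,\sigma)$, the envelope satisfies

$$
\mathcal F(T')-\mathcal F(T)\ge\frac{T'^2-T^2}{2\tau_0\varrho_e},\qquad\varrho_e=2.3. \tag{12}
$$

### C. Dark photons and the cooling sequence

We compare the true star with one that runs through the standard sequence at an accelerated pace. The comparison star is kept just hot enough, away from the shell, to conduct the extra heat there. The required temperature excess has the shape

$$
\phi(\xi)=\begin{cases}I_s-I(\xi),&\xi\le\xi_s,\\[2pt] \eta\varrho_e-(\hat\mu-\eta)\,\varrho(\xi)+I_b-I(\xi),&\xi\ge\xi_s,\end{cases}\qquad \eta=\frac{\hat\mu\varrho_s-I_b+I_s}{\varrho_s+\varrho_e}. \tag{13}
$$

It is non-negative, vanishes at the shell, and equals $\eta\varrho_e$ at $\xi_b$.

**Proposition.** *Let $T$ solve Eqs. (7) and (8), starting no hotter than $T_0$, and assume Eqs. (11) and (12). Let $p(\sigma)\ge0$ be continuous, piecewise smooth and non-increasing. Let $\tau\ge\tau_0\,\phi\,c(T_0)/T_0$ at all depths whenever $p'\neq0$. Suppose that*

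$$
(\hat\mu-\eta)\,p(\sigma)\le L_{\rm DP}\big(T_0(\xi_s,\sigma)\big),\qquad \tau|p'|\le p. \tag{14}
$$

*Then*

$$
T^2\big(\xi,t(\sigma)\big)\le T_0^2(\xi,\sigma)+2\tau_0\,p(\sigma)\,\phi(\xi),\qquad t(\sigma)=\int_0^\sigma\frac{q+\tau|p'|}{q+p}\,d\sigma'. \tag{15}
$$

The proof is in App. B. Setting $\tau=0$ gives the usual one-zone speed-up. The terms containing $\tau$ and $\phi$ are the cost of conduction.

For $\sigma\le118$ Myr, Eq. (10) gives $T_0\ge W/1.06$. Since $c/T$ decreases with $T$, we may take

$$
\tau=1.06\,\tau_0\max_\xi\big[\phi\,c(W)/W\big]. \tag{16}
$$

To within 1%, the maximum lies at the centre, where $c/W=0.1027$, or at $\xi_b$, where $c/W=0.228$. Table I lists the results.

**Table I.** Properties of the resonant shell, with $\tau$ rounded up. At the core boundary $\mu_b=0.725$, $I_b=2.573$ and $W_b^2=2.068$.

| $m$ (keV) | $\xi_s$ | $\mu_s$ | $\varrho_s$ | $I_s$ | $v$ | $W_s$ (keV) | $\eta$ | $\tau$ (Myr) |
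|---|---|---|---|---|---|---|---|---|
| 13.7 | 1.400 | 0.479 | 2.80 | 0.758 | 1.053 | 1.852 | 0.078 | 16.6 |
| 15.8 | 1.230 | 0.383 | 3.25 | 0.566 | 0.957 | 1.891 | 0.101 | 12.5 |
| 17.4 | 1.100 | 0.308 | 3.60 | 0.444 | 0.870 | 1.915 | 0.121 | 13.6 |
| 18.6 | 1.000 | 0.252 | 3.89 | 0.363 | 0.797 | 1.931 | 0.139 | 15.6 |
| 20.0 | 0.875 | 0.185 | 4.30 | 0.275 | 0.701 | 1.948 | 0.166 | 18.7 |

### D. Constructing the constraint

Any admissible $p$ yields a valid bound. We choose

$$
p(\sigma)=\beta_1\,q(\sigma_1)\,\min\big[1,(\sigma_1/\sigma)^k\big],\qquad\sigma_1\ge k\tau, \tag{17}
$$

which satisfies the second condition in Eq. (14).

The first condition need only be checked at $\sigma_1$ and at the final age $\sigma_f$. Before $\sigma_1$ the shell is hotter and $p$ is constant. Between $\sigma_1$ and $\sigma_f$, $\ln L_{\rm DP}$ is concave in $\ln\sigma$ by Sec. II B, while $\ln p$ is linear.

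We choose $\sigma_f\le118$ Myr such that

$$
2\tau_0\,\eta\varrho_e\,p(\sigma_f)\le W_b^2\big[1-(\sigma_*/\sigma_f)^{2/3}\big]. \tag{18}
$$

Equation (15) then gives $T_b(t_f)\le T_0(\xi_b,\sigma_*)$ at $t_f=t(\sigma_f)$. The star is therefore fainter than $L_*$ by the age $t_f$.

Writing $\beta=p/q$ and $\beta_f=\beta(\sigma_f)$, the integral in Eq. (15) is

$$
t_f=\sigma_f-J+\frac{k\tau}{k-3/2}\ln\frac{1+\beta_1}{1+\beta_f},\qquad J=\int_0^{\sigma_f}\frac{\beta\,d\sigma}{1+\beta}. \tag{19}
$$

If $t_f\le80$ Myr, every $\chi$ large enough to satisfy Eq. (14) is excluded.

As an example, take $m=15.8$ keV with $k=3$, $\sigma_1=40$, $\beta_1=1.7$ and $\sigma_f=105$.

1. At $\sigma_1$, $T_s=2.567$ and $L_{\rm DP}=3.68\times10^{-2}\chi_{14}^2$, while $(\hat\mu-\eta)p=8.80\times10^{-3}$.
2. At $\sigma_f$, $T_s=1.861$ and $L_{\rm DP}=2.04\times10^{-3}\chi_{14}^2$, while $(\hat\mu-\eta)p=4.87\times10^{-4}$.
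3. Equation (14) therefore holds for $\chi_{14}^2\ge0.24$.
4. Equation (18) reads $0.0653\le0.0662$.
5. Equation (19) gives $t_f=105-41.6+16.4=79.8$ Myr.

### E. Results

**Table II.** Trial functions and limits. Times are in Myr. The quantities $\chi_1$ and $\chi_f$ are the smallest mixings, in units of $10^{-15}$, that satisfy Eq. (14) at $\sigma_1$ and $\sigma_f$. The limit is the larger of the two.

| $m$ (keV) | $k$ | $\sigma_1$ | $\beta_1$ | $\sigma_f$ | $J$ | $t_f$ | $\chi_1$ | $\chi_f$ | **Upper limit on $\chi$** |
|---|---|---|---|---|---|---|---|---|---|
| 13.7 | 3 | 50 | 1.8 | 106 | 45.3 | 79.7 | 4.9 | 4.5 | $4.9\times10^{-15}$ |
| 15.8 | 3 | 40 | 1.7 | 105 | 41.6 | 79.8 | 4.9 | 4.9 | $4.9\times10^{-15}$ |
| 17.4 | 3.5 | 50 | 2.0 | 107 | 45.2 | 79.4 | 7.1 | 6.6 | $7.1\times10^{-15}$ |
| 18.6 | 3.5 | 55 | 2.3 | 110 | 50.6 | 79.6 | 9.4 | 9.5 | $9.5\times10^{-15}$ |
| 20.0 | 3.5 | 66 | 3.0 | 118 | 61.9 | 79.8 | 15.3 | 16.9 | $1.7\times10^{-14}$ |

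The last four rows exclude mixings that Ref. [5] allows. Measured against the lower bounds on that limit quoted in Sec. I, the gain is a factor of 7 at 15.8 keV and 1.9 at 20 keV.

The red-giant limit becomes the stronger one again somewhere below 15.8 keV, so we claim no improvement for the first row. Above 20 keV our bound degrades quickly, because the shell sinks towards the centre and conduction can no longer supply it.

### F. Systematic uncertainties

We quote the sensitivities at 15.8 keV.

*Cooling age.* Replacing 80 Myr by 85 Myr gives $\chi<3.9\times10^{-15}$, using $\beta_1=1.1$ and $\sigma_f=103.4$. Replacing it by 70 Myr gives about $8\times10^{-15}$, using $\beta_1=4.6$ and $\sigma_f=112$. The latter would accommodate an error of 0.15 mag in the bolometric scale, or of 10 Myr in the standard age.

*Core temperature.* Lowering $T_s$ by 10% at fixed $p$ weakens the limit by a factor of 1.75. A hotter core, as in Ref. [19], strengthens it.

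*Conductivity.* Raising $\tau_0$ by 20% adds about 4 Myr to $t_f$, which costs roughly 25% in $\chi$.

Combining all three adverse shifts gives roughly $2\times10^{-14}$, still below the limit of Ref. [5]. The smaller gain at 20 keV would not survive such a combination.

We have also held the white dwarf mass and the envelope fixed. This neglects any effect of dark photons on the progenitor's final mass, and the few per cent of the hydrogen layer that faster cooling leaves unburnt.

As an independent check, a likelihood fit to the same stars allows at most a 22% increase in their neutrino emission at 95% confidence [12]. At our limiting coupling, Eq. (5) evaluated on the standard track at 40 Myr exceeds the star's entire standard energy loss.

## IV. Conclusion

Young white dwarfs support resonant dark photon emission at masses for which red giants cannot respond. We have bounded their luminosity without assuming that the core is static in temperature or isothermal. The star counts of 47 Tucanae then give $\chi<4.9\times10^{-15}$ at 15.8 keV, rising to $1.7\times10^{-14}$ at 20 keV. These limits are independent of the dark photon relic abundance and of the Gaunt factors that dominate the uncertainty of the red-giant bound.

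The improvement is confined to this mass window and rests on the model of Sec. III B. Our inequality makes little use of the intense emission at early ages. Including Eq. (4) in the likelihood analyses of Refs. [12, 13] should therefore strengthen the limit further.

## Appendix A: The stellar model

**Structure.** We use Chandrasekhar's equation [20] with two nucleons per electron,

$$
\xi^{-2}(\xi^2\gamma')'=-x^3,\qquad \rho=1.948\times10^6\,x^3\ {\rm g\,cm^{-3}},\qquad r=a\xi,
$$

where $a=3.885\times10^8$ cm. The enclosed mass is $\mu=\int\xi^2x^3d\xi=-\xi^2\gamma'$, in units of $0.722\,M_\odot$. One keV per nucleon of this mass unit per Myr is $11.46\,L_\odot$.

For $\gamma(0)=1.45$ the total mass is $\mu_{\rm tot}=0.743$. The power series in $s=\xi^2$, with its nearly geometric tail summed, is

$$
\gamma\simeq1.45-0.192938\,s+0.044062\,s^2-0.0088498\,s^3+\frac{0.0017179\,s^4}{1+0.193\,s}.
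$$

The integrals in Table I follow by Simpson's rule with step 0.1.

**Conduction.** The collision rate is $\nu=4Z_i\alpha^2m_e\gamma\Lambda/3\pi$ for ions of charge $Z_i$, and the thermal conductivity is $\pi^2n_eT/(3m_e\gamma\nu)$ [21]. This gives the flux in Eq. (7), with

$$
w=\frac{\gamma^2}{\xi^2x^3},\qquad \tau_0=\frac{8Z_i\alpha^2\Lambda m_e^2a^2}{\pi^3}=29\,Z_i\Lambda\ {\rm keV\,Myr}.
$$

We take $Z_i\simeq7$ and a constant Coulomb logarithm $\Lambda\simeq1$. Integrating $l=\mathcal F\mu/\mu_{\rm tot}$ gives the coefficient $2\tau_0\mathcal F/\mu_{\rm tot}=0.751$ in Eq. (10).

**Heat capacity.** Per nucleon we use

$$
c=0.18+0.00966\,T\gamma/x^2.
$$

The first term allows 2.5 per ion at mean mass number 14. The second is the degenerate electron contribution.

The material outside $\xi_b$ has mass 0.019. Assigning all of the star's helium to it (at most 5% by mass [12], at 0.5 per nucleon) gives a heat capacity of about 0.020 at $T=W_b$. We cover this with $\mu_e=0.065$.

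**Equation (11).** Throughout the star $c(W)W\le0.472$, and the electrons supply at most 46% of $c(W)$. Put $\lambda=(\sigma/\sigma_*)^{-1/3}$. For $1\le\lambda\le4.2$,

$$
c\,|\partial_\sigma T_0|\le\frac{0.472}{300}\,\big[1+0.46(\lambda-1)\big]\lambda^4\le1.9\times10^{-3}\lambda^{9/2}.
$$

For $0.94\le\lambda<1$ the same holds with the bracket replaced by one. The remaining range, $\sigma<1.4$ Myr, contributes less than 0.01 Myr to $J$, so $q$ may be raised there without affecting the result.

**Equation (12).** The function $\mathcal F$ is convex in $T_b^2$, with slope $7\mathcal F/4T_b^2$. Writing this slope as $1/(2\tau_0\varrho_e)$ gives $\varrho_e=2.12\,\lambda^{-3/2}$, which does not exceed 2.3 for $\sigma\le118$ Myr.

## Appendix B: Proof of the proposition

**Comparison.** Call $\bar T$ a supersolution if it satisfies Eqs. (7) and (8) with "$=$" replaced by "$\ge$". We use the standard comparison argument for nonlinear diffusion [22].

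Let $E=\int^Tc\,dT'$, and let $D(t)$ be the integral of $E(T)-E(\bar T)$ over the mass in which $T>\bar T$, including the envelope. The difference $T^2-\bar T^2$ is positive in this region and vanishes on its internal boundaries. Conduction therefore carries the excess energy out of the region.

Each of $\epsilon_\nu$, $L_{\rm DP}$ and $\mathcal F$ is also at least as large for $T$ as for $\bar T$ in this region. Hence $\dot D\le0$. If $T\le\bar T$ initially, then $D=0$ and $T\le\bar T$ at all later times.

**The supersolution.** Let $\bar T^2$ be the right-hand side of Eq. (15), with

$$
\dot\sigma=\frac{q+p}{q+\tau|p'|}.
$$

By Eq. (14), $\dot\sigma\ge1$. Since $\phi\ge0$, we have $\bar T\ge T_0$, with equality at the shell. In particular $\bar T\ge T$ initially.

Put $q_0=c(T_0)|\partial_\sigma T_0|\le q$. Both $T_0$ and $p$ are non-increasing, and $c(\bar T)/\bar T\le c(T_0)/T_0$. Therefore

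$$
c(\bar T)\,\partial_t\bar T=\frac{c(\bar T)}{\bar T}\,\dot\sigma\,\big(T_0\partial_\sigma T_0+\tau_0\phi p'\big)\ge-\dot\sigma\,(q_0+\tau|p'|)\ge-q_0-p. \tag{B1}
$$

The last step uses $(\dot\sigma-1)q_0+\dot\sigma\tau|p'|\le(\dot\sigma-1)q+\dot\sigma\tau|p'|=p$.

By Eq. (13), the flux of $\bar T$ is $\bar l=l_0+p\mu$ inside the shell and $\bar l=l_0+p(\mu-\hat\mu+\eta)$ outside it, where $l_0$ is the standard flux. Using the equation obeyed by $T_0$, the right-hand side of Eq. (7) evaluated on $\bar T$ is

$$
-q_0-p-\big[\epsilon_\nu(\bar T)-\epsilon_\nu(T_0)\big]-\big[L_{\rm DP}(T_0)-(\hat\mu-\eta)p\big]\delta(\mu-\mu_s).
$$

The first bracket is non-negative because $\bar T\ge T_0$, and the second is non-negative by Eq. (14). Equation (B1) thus gives the required inequality in the core.

At the boundary, $\bar l=\mathcal F(T_0)-\mu_eq_0+p(\eta-\mu_e)$. Since $\bar T^2-T_0^2=2\tau_0p\eta\varrho_e$ there, Eq. (12) gives $\mathcal F(\bar T)\ge\mathcal F(T_0)+p\eta$. Hence

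$$
\bar l-\mathcal F(\bar T)\le-\mu_e(q_0+p)\le\mu_e\,c(\bar T)\,\partial_t\bar T.
$$

So $\bar T$ is a supersolution, and Eq. (15) follows. ∎

The star cannot brighten past $L_*$ again after $t_f$. By comparison, it suffices to consider the solution that starts from the standard initial state. That solution obeys $T(h)\le T_0(h)\le T(0)$ for every $h>0$. The equations are autonomous, so comparison gives $T(t+h)\le T(t)$.
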